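\documentclass[oneside,reqno,a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
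\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\smd}{smd}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\modu}{mod}

\title{Nakayama functors without approximation hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Nakayama functors exist on the heart of every bounded t-structure of a strongly generated Hom-finite triangulated category. No Serre functor and no approximations are assumed. Such a heart is the module category of a finite dimensional algebra as soon as it has enough projectives, has enough injectives, is a length category, or is covariantly or contravariantly finite. For an arbitrary abelian subcategory, we determine exactly when Nakayama functors exist. This extends a theorem of Nkansah, and we also prove converses to its consequences in Auslander--Reiten theory. Calabi--Yau counterexamples mark the limits of these results and answer a question of Coelho Sim\~oes, Pauksztello and Ploog in the negative.
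\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Nakayama functor of a finite dimensional algebra identifies the projective modules with the injective modules, and the Auslander--Reiten translate is built from it. Nkansah \cite[Theorem~A]{Nka} constructed such an equivalence for an abelian subcategory \(\A\) of a Hom-finite triangulated category \(\T\) with a Serre functor \(\bbS\). His theorem has three hypotheses:
\begin{itemize}
\item[(H1)] \(\A\) is a proper abelian subcategory and is closed under extensions.
\item[(H2)] \(\T(\A,\Sigma^{-1}\A)=0\).
\item[(H3)] \(\bbS P\) has an \(\A\)-cover for each projective \(P\) in \(\A\), and \(\bbS^{-1}I\) has an \(\A\)-envelope for each injective \(I\) in \(\A\).
\end{itemize}
We show that (H1) and (H2) are never needed, and we replace (H3) by an equivalent condition on simple objects. The main work is to show that, for a large class of hearts, Nakayama functors exist with none of these assumptions, even when \(\T\) has no Serre functor.

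A related problem is to decide when every object of \(\T\) has \(\A\)-approximations. Coelho Sim\~oes, Pauksztello and Ploog proved that a bounded heart in a \emph{saturated} category is functorially finite if and only if it has enough projectives and enough injectives \cite[Corollary~2.8]{CPP}. They asked whether saturation can be dropped \cite[Remark~2.15]{CPP}, and the question is raised again in \cite{Nka}. We show that it can be replaced by strong generation, or by finiteness of the rank of \(K_0\), but not by the existence of a Serre functor.

Below, \(k\) is a field, \(\D=\Hom_k(-,k)\), and \(\T\) is a Krull--Schmidt Hom-finite \(k\)-linear triangulated category with suspension \(\Sigma\).

\begin{defn}
An \emph{abelian subcategory} of \(\T\) is a full additive subcategory \(\A\) which is abelian as a category. It is \emph{distinguished} \cite{Lin} if each short exact sequence in \(\A\) extends to a triangle in \(\T\). It is \emph{proper} \cite{Jor22} if, in addition, each triangle whose first three terms lie in \(\A\) gives a short exact sequence in \(\A\).
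\end{defn}

\begin{defn}
A morphism \(C\to X\) with \(C\) in \(\A\) is an \emph{\(\A\)-precover} if \(\A(-,C)\to\T(-,X)|_{\A}\) is surjective. It is an \emph{\(\A\)-cover} if it is also right minimal, and a \emph{strong \(\A\)-cover} if this map is bijective. Preenvelopes and (strong) envelopes are the dual notions. We call \(\A\) \emph{contravariantly finite} if all objects of \(\T\) have \(\A\)-precovers, \emph{covariantly finite} if they all have \(\A\)-preenvelopes, and \emph{functorially finite} if both hold.
\end{defn}

\begin{defn}\label{def:nak}
Let \(\A\) be a Hom-finite abelian category. We write \(\Proj^\nu\A\) for the category of projective objects \(P\) for which there is an object \(\nu P\) with
\[
\D\A(P,-)\cong\A(-,\nu P),
\]
and \(\Inj^\nu\A\) for the category of injective objects \(I\) for which there is an object \(\nu^-I\) with \(\D\A(-,I)\cong\A(\nu^-I,-)\). We say that \(\A\) \emph{has Nakayama functors} if \(\Proj^\nu\A=\Proj\A\) and \(\Inj^\nu\A=\Inj\A\).
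\end{defn}

The use of representability goes back to work of Gao, K\"ulshammer, Kvamme and Psaroudakis, as reported in \cite{Nka}, and to Liu and Niu \cite{LN}.

\begin{defn}\label{def:level}
For an object \(G\) of \(\T\), let \(\langle G\rangle_n\) consist of the direct summands of \(n\)-fold extensions of objects of \(\add\{\Sigma^iG\mid i\in\Z\}\). Following \cite{BV}, \(G\) is a \emph{classical generator} if \(\T=\bigcup_n\langle G\rangle_n\), and a \emph{strong generator} if \(\T=\langle G\rangle_n\) for some \(n\). We say that the heart \(\A\) of a t-structure has \emph{finite level} if \(\A\subseteq\langle G\rangle_n\) for some \(G\) in \(\A\) and some \(n\).
\end{defn}

If \(\T\) has a strong generator, then the heart of every bounded t-structure has finite level. Indeed, the direct sum of the cohomology objects of a strong generator is again a strong generator.

\begin{ex}[Motivational example]\label{ex:wide}
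Let \(Q\) be the quiver \(1\rightrightarrows2\to3\). Let \(S\) be the simple projective representation at the vertex \(3\), and let \(R\) be the representation \(k\rightrightarrows k\to0\) whose first two maps are \(1\) and \(0\). These are Hom-orthogonal bricks. By \cite{Rin}, their extension closure \(\A\) is an exact abelian subcategory of \(\modu kQ\) with simple objects \(R\) and \(S\). So \(\A\subseteq\Db(\modu kQ)\) satisfies (H1) and (H2), and \(S\) is projective in \(\A\).

The Euler form satisfies \(\langle R,R\rangle=0\) and \(\langle R,S\rangle=-1\). Let \(Y\neq0\) be in \(\A\). If \(S\) is a composition factor of \(Y\), then \(\langle R,Y\rangle<0\). Otherwise \(\langle R,Y\rangle=0\) and \(\Hom(R,Y)\neq0\). In both cases \(\Ext^1(R,Y)\neq0\), so \(\A\) has no nonzero injective object. Thus (H3) can fail for a proper abelian subcategory, even when \(\T\) has a strong generator and a Serre functor. By Theorem~\ref{intro:B}, it cannot fail for a bounded heart in such a category.
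\end{ex}

\subsection{Main results}

The first result contains \cite[Theorem~A]{Nka} and removes (H1) and (H2) from it.

\begin{ThmIntro}[Theorem~\ref{thm:nak}]\label{intro:A}
Let \(\A\) be a Hom-finite abelian category.
\begin{itemize}
\item[1.] \(\nu\) and \(\nu^-\) are mutually quasi-inverse equivalences between \(\Proj^\nu\A\) and \(\Inj^\nu\A\).
\item[2.] An indecomposable projective object lies in \(\Proj^\nu\A\) if and only if it has a simple quotient which embeds in an injective object.
\item[3.] If \(\A\) is any abelian subcategory of \(\T\) and \(\T\) has a Serre functor, then a projective \(P\) lies in \(\Proj^\nu\A\) if and only if \(\bbS P\) has an \(\A\)-precover. In that case there is a strong \(\A\)-cover \(\nu P\to\bbS P\), natural in \(P\).
\end{itemize}
\end{ThmIntro}

Part 1 is formal; compare \cite{LN}. The condition in part 2 appears for hereditary categories in \cite{RV}. Our central result is the next one.

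\begin{ThmIntro}[Theorems~\ref{thm:heartnak} and~\ref{thm:six}]\label{intro:B}
Let \(\A\) be a heart of finite level in \(\T\), for instance the heart of any bounded t-structure when \(\T\) has a strong generator.
\begin{itemize}
\item[1.] \(\A\) has Nakayama functors. In particular, \(\Proj\A\simeq\Inj\A\).
\item[2.] The following conditions are equivalent:
\begin{itemize}
\item[(a)] \(\A\simeq\modu\Lambda\) for a finite dimensional algebra \(\Lambda\).
\item[(b)] \(\A\) is a length category.
\item[(c)] \(\A\) has enough projectives.
\item[(d)] \(\A\) has enough injectives.
\item[(e)] \(\A\) is covariantly finite in \(\T\).
\item[(f)] \(\A\) is contravariantly finite in \(\T\).
\end{itemize}
\end{itemize}
\end{ThmIntro}

A heart satisfying (a) always has finite level, by the radical filtration. So part 2 characterises the hearts which are module categories.

The standard saturated categories are the strongly generated ones in which \(\bigoplus_i\T(X,\Sigma^iY)\) is always finite dimensional \cite{BV}. Theorem~\ref{intro:B} does not need this finiteness. It applies to \(\Db(\modu\Lambda)\) in infinite global dimension and to \(\Db(\coh X)\) for singular proper \(X\), which are not saturated and have no Serre functor. The closest earlier results are \cite[Section~2]{CPP} and those of Fushimi \cite{Fus}. Fushimi works in perfectly valued derived categories of non-positive dg algebras, where he characterises length hearts by approximation properties and obtains a symmetry between the two kinds of approximation. For \(\Db(\modu\Lambda)\), part 2 overlaps with these results and with \cite{KY}. Our proof uses neither a dg enhancement nor a silting object.

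Approximations can also be obtained for subcategories which are not hearts.

\begin{ThmIntro}[Theorem~\ref{thm:ff}]\label{intro:C}
Let \(\A\) be a distinguished abelian subcategory of \(\T\).
\begin{itemize}
\item[1.] Suppose that \(\A\) is a length category with enough injectives. An object \(X\) of \(\T\) has an \(\A\)-precover if and only if \(\T(S,X)=0\) for all but finitely many simple objects \(S\) of \(\A\).
\item[2.] If \(\A\) satisfies {\rm(a)}, then it is functorially finite.
\item[3.] If \(\A\) is proper and extension closed and \(K_0(\A)\) has finite rank, then {\rm(a), (c), (d), (e)} and {\rm(f)} are equivalent.
\end{itemize}
\end{ThmIntro}

When \(\A\) is extension closed, part 2 also follows from Chen's theorem on extensions of covariantly finite subcategories \cite{Che}.

Under (H1)--(H3), Nkansah shows that if \(\A\) has enough projectives and injectives, then it is a dualising \(k\)-variety and has Auslander--Reiten sequences \cite[Theorems~B and~D]{Nka}. Both implications can be reversed.

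\begin{ThmIntro}[Theorem~\ref{thm:dualising}]\label{intro:D}
For a Hom-finite abelian category \(\A\), the following conditions are equivalent:
\begin{itemize}
\item[(i)] \(\A\) is a dualising \(k\)-variety.
\item[(ii)] \(\A\) has enough projectives, enough injectives and Nakayama functors.
\item[(iii)] \(\A\) has enough projectives, enough injectives and Auslander--Reiten sequences.
\end{itemize}
\end{ThmIntro}

One would like Theorem~\ref{intro:B} to hold for all bounded hearts, at least in the presence of a Serre functor. This is false.

\begin{ThmIntro}[Section~\ref{sec:counter}]\label{intro:E}
Each of the following occurs for the heart \(\A\) of a bounded t-structure on some \(\T\).
\begin{itemize}
\item[1.] \(\T\) is \(3\)-Calabi--Yau with a classical generator, \(\Proj\A\neq0\) and \(\Inj\A=0\).
\item[2.] \(\T\) is \(4\)-Calabi--Yau, and \(\A\) has enough projectives and enough injectives but is neither covariantly nor contravariantly finite.
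\item[3.] \(\T\) has a classical generator, and \(\A\) has Nakayama functors and enough projectives but not enough injectives.
\end{itemize}
\end{ThmIntro}

Part 2 answers the question of \cite{CPP} negatively. Parts 1 and 3 show that ``strong'' cannot be weakened to ``classical'' in either part of Theorem~\ref{intro:B}. One case is left open: we do not know whether (c) implies (a) when \(\T\) has both a Serre functor and a classical generator (Remark~\ref{rem:open}).

\subsection{Some useful results}

We rely on the following known facts.

\begin{prop}[{compare \cite[Proposition~2.6]{Jor22} and \cite[Theorem~2.4]{CPP}}]\label{prop:wak}
A covariantly finite, extension closed, proper abelian subcategory \(\A\) of \(\T\) has enough projectives.
\end{prop}

\begin{proof}
For \(X\) in \(\A\), an \(\A\)-envelope \(\Sigma^{-1}X\to K\) gives a triangle \(K\to P\to X\to\Sigma K\). Then \(P\) lies in \(\A\) and \(P\to X\) is an epimorphism. The dual of the triangulated Wakamatsu lemma \cite[Lemma~2.1]{Jor09} gives \(\T(P,\Sigma\A)=0\). So all short exact sequences ending in \(P\) split.
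\end{proof}

\begin{prop}[{\cite[1.3.13--1.3.14]{BBD} and \cite{LC}}]\label{prop:bbd}
Let \(\A\) be an extension closed additive subcategory of \(\T\) with \(\T(\A,\Sigma^j\A)=0\) for \(j<0\). If the cone of each morphism in \(\A\) lies in \(\Sigma\A*\A\), then \(\A\) is the heart of a bounded t-structure on the thick subcategory it generates.
\end{prop}

\begin{prop}[\cite{Gab}]\label{prop:gab}
A Hom-finite length category has a projective generator if it has finitely many simple objects, finite dimensional \(\Ext^1\)-spaces between them, and a bound on the Loewy lengths of its objects.
\end{prop}

\begin{prop}[\cite{AR77}]\label{prop:ar}
A short exact sequence \(0\to N\to E\to M\to0\) in an abelian category is an Auslander--Reiten sequence if \(E\to M\) is right almost split and \(\End(N)\) is local.
\end{prop}

Recall also that a Hom-finite abelian category is Krull--Schmidt. If each of its objects is a quotient of a finite sum of copies of a projective object \(R\), then it is equivalent to \(\modu\End(R)\).

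\subsection{Global setup}

\begin{itemize}
\item Categories are essentially small, and categories and functors are \(k\)-linear. Subcategories are full and closed under isomorphisms. Simple objects are counted up to isomorphism.
\item \(\modu\Lambda\) is the category of finite dimensional modules over \(\Lambda\).
\item \(\T\) is a Krull--Schmidt Hom-finite triangulated category. It is assumed to have a Serre functor only where we say so. It is \emph{\(d\)-Calabi--Yau} if \(\Sigma^d\) is a Serre functor.
\item \(\Y'*\Y''\) consists of the objects \(Y\) in triangles \(Y'\to Y\to Y''\to\Sigma Y'\) with \(Y'\in\Y'\) and \(Y''\in\Y''\). We write \(\Y^{*n}\) for the \(n\)-fold product and \(\smd\) for closure under direct summands.
\item For a t-structure we write \(\T^{\leq m}\), \(\T^{\geq m}\), \(\tau^{\leq m}\) and \(H^m\) as usual. Its heart is an extension closed proper abelian subcategory \cite{BBD}.
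\item We use the duals of our statements freely.
\end{itemize}

\section{Lemmas}

\subsection{Lemmas on abelian categories}

Let \(\A\) be a Hom-finite abelian category and let \(F\colon\A^{\op}\to\modu k\) be a functor. We write \(f^*x\) for \(F(f)(x)\). An element \(c\in F(C)\) is a \emph{generator} if the map \(\A(-,C)\to F\), \(f\mapsto f^*c\), is surjective. If there is one, then \(F\) is \emph{finitely generated}. A generator \(c\) is \emph{minimal} if each \(u\in\End(C)\) with \(u^*c=c\) is invertible.

A generator for which \(\dim\End(C)\) is least is minimal. Indeed, suppose that \(u^*c=c\) and take a Fitting decomposition \(C=\operatorname{Im}u^m\oplus\Ker u^m\). Then \(c\) vanishes on \(\Ker u^m\), so its restriction to \(\operatorname{Im}u^m\) is a generator. Hence \(\Ker u^m=0\).

The first lemma replaces (H1) and (H2) in the proof of Theorem~\ref{thm:nak}.

\begin{lem}\label{lem:rep}
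Let \(c\in F(C)\) be a minimal generator.
\begin{itemize}
\item[1.] If \(F\) sends cokernels to kernels, then \(\A(-,C)\to F\) is an isomorphism.
\item[2.] If \(F\) sends monomorphisms to surjections, then \(C\) is injective.
\end{itemize}
\end{lem}

\begin{proof}
\textit{Part 1.} Let \(a\colon X\to C\) satisfy \(a^*c=0\), and let \(q\) be its cokernel. Then \(c=q^*z\) for some \(z\), and \(z=u^*c\) for some \(u\). So \(uq\) is invertible, and \(uqa=0\) gives \(a=0\).

\textit{Part 2.} Let \(i\colon C\to Y\) be a monomorphism. Then \(c=i^*y\) for some \(y\), and \(y=u^*c\) for some \(u\). So \(ui\) is invertible and \(i\) splits.
\end{proof}

\begin{lem}\label{lem:local}
In an indecomposable projective object \(P\), the sum of two proper subobjects is proper.
\end{lem}

\begin{proof}
If \(U+V=P\), then \(U\oplus V\to P\) splits. So \(1_P\) is the sum of an endomorphism factoring through \(U\) and one factoring through \(V\). As \(\End(P)\) is local, one of them is invertible. Hence \(U=P\) or \(V=P\).
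\end{proof}

The next lemma is used in Theorem~\ref{thm:ff}.

\begin{lem}\label{lem:half}
Let \(\A\) be a length category with enough injectives, and let \(F\) be half exact. Then \(F\) is finitely generated if and only if \(F(S)=0\) for all but finitely many simple objects \(S\).
\end{lem}

\begin{proof}
If \(c\in F(C)\) is a generator and \(F(S)\neq0\), then \(S\) occurs in the socle of \(C\). This proves one implication.

For the other, call \(x\in F(X)\) \emph{reduced} if its restriction to each simple subobject of \(X\) is nonzero. If \(x\) vanishes on a simple subobject \(S\), then it comes from \(F(X/S)\) by half exactness. By induction on length, every element has the form \(q^*x\) with \(x\) reduced.

Choose an embedding of the finite sum \(\bigoplus_S S^{\dim F(S)}\) in an injective object \(I\). If \(x\in F(X)\) is reduced, then \(f\mapsto f^*x\) embeds \(\A(S,X)\) in \(F(S)\) for each simple \(S\). Thus the socle of \(X\) embeds in \(I\), and therefore so does \(X\). Hence there is a reduced element \(c\in F(C)\) with \(C\) of greatest length.

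Let \(y\in F(Y)\). Applying the first step to \((c,y)\in F(C\oplus Y)\), we find a reduced \(e\in F(E)\) and morphisms \(u\colon C\to E\) and \(v\colon Y\to E\) with \(c=u^*e\) and \(y=v^*e\). As \(c\) is reduced and vanishes on \(\Ker u\), the morphism \(u\) is monic. By the choice of \(C\) it is invertible, so \(y=(u^{-1}v)^*c\).
\end{proof}

\subsection{Lemmas on objects of bounded level}

The definition of \(\langle G\rangle_n\) allows arbitrary shifts of \(G\), while Hom-finiteness only controls finitely many shifts at a time. The next lemma closes this gap for objects of a heart. Truncation arguments of this kind occur in \cite{Nee}.

\begin{lem}\label{lem:window}
Let \(\A\) be the heart of a t-structure, and suppose that \(\A\subseteq\langle G\rangle_n\) with \(G\) in \(\A\). Put \(W=\bigoplus_{|i|<n}\Sigma^iG\). Then \(\A\subseteq\smd\bigl((\add W)^{*n}\bigr)\).
\end{lem}

\begin{proof}
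For \(J\subseteq\Z\), put \(\G_J=\add\{\Sigma^{-i}G\mid i\in J\}\). Fix an integer \(b\). We claim that each \(X\) in \(\G_{J_1}*\cdots*\G_{J_m}\) lies in a triangle \(X'\to X\to X''\to\Sigma X'\) with
\[
X'\in\G_{J'_1}*\cdots*\G_{J'_m},\qquad X''\in\G_{J''_1}*\cdots*\G_{J''_m},
\]
where \(J_r'=\{i\in J_r\mid i\leq b-r\}\) and \(J_r''=J_r\setminus J_r'\). Note that then \(X'\in\T^{\leq b-1}\) and \(X''\in\T^{\geq b-m+1}\).

For \(m=1\), take a direct sum decomposition. For \(m>1\), take a triangle \(\Sigma^{-1}Z\to U\to X\to Z\) with \(U\in\G_{J_1}*\cdots*\G_{J_{m-1}}\) and \(Z\in\G_{J_m}\). Induction gives a triangle \(U'\to U\to U''\to\Sigma U'\), and we can write \(Z=Z'\oplus Z''\) with \(Z'\in\G_{J_m'}\) and \(Z''\in\G_{J_m''}\). Now
\[
\Sigma^{-1}Z'\in\T^{\leq b-m+1}\qquad\text{and}\qquad U''\in\T^{\geq b-m+2},
\]
so the composite \(\Sigma^{-1}Z'\to\Sigma^{-1}Z\to U\) factors through \(U'\). Apply the \(3\times3\) lemma \cite[1.1.11]{BBD} to the resulting commutative square. It gives a triangle \(X'\to X\to X''\to\Sigma X'\) in which \(X'\) is an extension of \(Z'\) by \(U'\), and \(X''\) is an extension of \(Z''\) by \(U''\). This proves the claim.

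Let \(Y\) be in \(\A\). It is a summand of some \(X\in\G_\Z^{*n}\). Use the claim with \(b=0\). Since \(X'\in\T^{\leq-1}\), the retraction \(X\to Y\) factors through \(X''\). So \(Y\) is a summand of
\[
V=X''\in\G_{[0,\infty)}*\G_{[-1,\infty)}*\cdots*\G_{[1-n,\infty)}.
\]
Now use the claim for \(V\) with \(b=n\). Since \(V''\in\T^{\geq1}\), the section \(Y\to V\) factors through \(V'\). So \(Y\) is a summand of
\[
V'\in\G_{[0,n-1]}*\G_{[-1,n-2]}*\cdots*\G_{[1-n,0]}\subseteq(\add W)^{*n}.\qedhere
\]
\end{proof}

Let \(h\colon\T\to\modu k\) be a covariant homological functor. A \emph{pair} \((A,a)\) consists of an object \(A\) and an element \(a\in h(A)\). It defines a natural map
\[
\theta_a\colon\T(A,-)\to h,\qquad f\mapsto h(f)(a).
\]
A \emph{refinement} of \((A,a)\) is a pair \((A_1,a_1)\) with a morphism \(u\colon A_1\to A\) such that \(h(u)(a_1)=a\). Then \(\theta_{a_1}(fu)=\theta_a(f)\). The direct sum of two pairs refines both.

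The following lemma adapts the approximation argument of Bondal and Van den Bergh \cite{BV}; see also \cite[Section~4]{Rou}. The point is that the choices are uniform in \(Y\).

\begin{lem}\label{lem:uniform}
Let \(W\) be an object of \(\T\) and put \(\Y=\smd\bigl((\add W)^{*n}\bigr)\).
\begin{itemize}
\item[1.] There is a pair \((A,a)\) such that \(\theta_a\colon\T(A,Y)\to h(Y)\) is surjective for all \(Y\in\Y\).
\item[2.] Each pair \((A,a)\) has a refinement \(u\colon A_1\to A\) such that \(fu=0\) whenever \(Y\in\Y\), \(f\in\T(A,Y)\) and \(\theta_a(f)=0\).
\end{itemize}
\end{lem}

\begin{proof}
Both properties pass to finite direct sums and direct summands of the objects \(Y\), and both survive further refinement. We use induction on \(n\), for all \(W\) at once.

Let \(n=1\). For part 1, take \(A=W^m\), and let the components of \(a\) be a basis of \(h(W)\). For part 2, let \(A\to W^m\) have as components a basis of the kernel of \(\theta_a\) on \(\T(A,W)\). Complete it to a triangle \(A_1\to A\to W^m\to\Sigma A_1\). The element \(a\) maps to zero in \(h(W^m)\), so it lifts to \(h(A_1)\), as required.

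Let \(n>1\), and put \(\Y'=\add W\) and \(\Y''=(\add W)^{*(n-1)}\). Both parts hold for all shifts of \(\Y'\) and \(\Y''\). It is enough to treat the objects \(Y\) occurring in triangles
\[
\Sigma^{-1}Y''\xrightarrow{d}Y'\xrightarrow{i}Y\xrightarrow{p}Y''\xrightarrow{e}\Sigma Y',\qquad Y'\in\Y',\quad Y''\in\Y''.
\]

\textit{Part 1.} Choose \((A,a)\) satisfying part 1 for both \(\Y'\) and \(\Y''\). Choose a refinement \(u\colon A_1\to A\) as in part 2 for \(\Sigma\Y'\). Given \(y\in h(Y)\), write \(h(p)(y)=\theta_a(f)\) with \(f\colon A\to Y''\). Then \(\theta_a(ef)=0\), so \(efu=0\), and \(fu=pg\) for some \(g\colon A_1\to Y\). The element \(y-\theta_{a_1}(g)\) is killed by \(h(p)\), so it lies in the image of \(h(i)\). It therefore equals \(\theta_{a_1}(ig')\) for some \(g'\colon A_1\to Y'\). Thus \((A_1,a_1)\) satisfies part 1.

\textit{Part 2.} Choose a refinement \(u\colon A_1\to A\) as in part 2 for \(\Y''\). After refining further, \((A_1,a_1)\) also satisfies part 1 for \(\Sigma^{-1}\Y''\). Choose a refinement \(v\colon A_2\to A_1\) as in part 2 for \(\Y'\).

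Let \(f\colon A\to Y\) satisfy \(\theta_a(f)=0\). Then \(pfu=0\), so \(fu=ig\) for some \(g\colon A_1\to Y'\). The element \(\theta_{a_1}(g)\) is killed by \(h(i)\), so it equals \(\theta_{a_1}(dg')\) for some \(g'\colon A_1\to\Sigma^{-1}Y''\). Hence \(gv=dg'v\), and \(fuv=i\circ d\circ g'v=0\). Thus \(uv\) is the required refinement.
\end{proof}

\subsection{A lemma on Calabi--Yau categories}

The counterexamples use the trivial extension, or cyclic completion, of a dg category; see \cite{Seg}.

\begin{lem}\label{lem:cy}
Let \(\T_0\) be a Hom-finite triangulated category with a dg enhancement, and let \(\A\) be the heart of a bounded t-structure on it. Suppose that \(\T_0(\A,\Sigma^j\A)=0\) for \(j>g\), and let \(d\geq g+2\). Then there are a Krull--Schmidt Hom-finite \(d\)-Calabi--Yau category \(\T\) and a triangle functor \(\iota\colon\T_0\to\T\) such that
\begin{equation}\label{eq:cy}
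\T(\iota X,\Sigma^j\iota Y)\cong\T_0(X,\Sigma^jY)\oplus\D\T_0(Y,\Sigma^{d-j}X),
\end{equation}
and \(\iota\) identifies \(\A\) with the heart of a bounded t-structure on \(\T\).
\end{lem}

\begin{proof}
Write \(\T_0=H^0(\B)\) with \(\B\) a small pretriangulated dg category. The Hom complexes of \(\B\) have finite dimensional total cohomology. Let \(\C=\B\oplus(\D\B)[-d]\) be the trivial extension by the shifted dual bimodule, and put \(\T=\per\C\). This category is Hom-finite and idempotent complete. The inclusion \(\B\to\C\) induces \(\iota\), and \eqref{eq:cy} holds by construction. The evaluation pairing gives a quasi-isomorphism of bimodules \(\C[d]\to\D\C\). Hence \(-\otimes^{\mathbf L}_{\C}\D\C\cong\Sigma^d\) is a Serre functor on \(\T\).

For \(X,Y\in\A\) and \(j\leq1\), the last summand in \eqref{eq:cy} is zero. So \(\iota\) is fully faithful on \(\A\), and \(\iota\A\) inherits the hypotheses of Proposition~\ref{prop:bbd} from \(\A\). Finally, \(\iota\A\) generates \(\T\) as a thick subcategory.
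\end{proof}

\section{Nakayama functors on abelian subcategories}

\subsection{The construction and its domain}

\begin{thm}\label{thm:nak}
Let \(\A\) be a Hom-finite abelian category.
\begin{itemize}
\item[1.] \(\nu\) and \(\nu^-\) are mutually quasi-inverse equivalences between \(\Proj^\nu\A\) and \(\Inj^\nu\A\). These categories are closed under finite direct sums and direct summands.
\item[2.] An indecomposable projective object \(P\) lies in \(\Proj^\nu\A\) if and only if it has a simple quotient which embeds in an injective object.
\item[3.] Suppose that \(\A\) is an abelian subcategory of \(\T\) and that \(\T\) has a Serre functor \(\bbS\). A projective object \(P\) lies in \(\Proj^\nu\A\) if and only if \(\bbS P\) has an \(\A\)-precover. Every \(\A\)-cover of \(\bbS P\) is strong, and there are \(\A\)-covers \(\nu P\to\bbS P\) which are natural in \(P\in\Proj^\nu\A\).
\end{itemize}
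\end{thm}

\begin{proof}
For projective \(P\), the functor \(\D\A(P,-)\) is exact. By Lemma~\ref{lem:rep}, we have
\begin{equation}\label{eq:fg}
P\in\Proj^\nu\A\iff\D\A(P,-)\text{ is finitely generated},
\end{equation}
and in this case \(\nu P\) is injective.

\textit{Part 1.} Closure under sums and summands follows from \eqref{eq:fg}. By Yoneda's lemma, \(\nu\) extends uniquely to a functor for which \(\D\A(P,-)\cong\A(-,\nu P)\) is natural in \(P\). Applying \(\D\) gives \(\D\A(-,\nu P)\cong\A(P,-)\). So \(\nu P\) lies in \(\Inj^\nu\A\), and \(\nu^-\nu P\cong P\) naturally. The other composite is dual.

\textit{Part 2.} Suppose that \(\nu P\) exists. Choose a nonzero \(\varphi\in\D\End(P)\) vanishing on the radical, and let \(g\colon P\to\nu P\) correspond to it. For a proper subobject \(i\colon U\to P\), the morphism \(gi\) corresponds to the functional \(f\mapsto\varphi(if)\) on \(\A(P,U)\). This is zero, because \(if\) is never invertible. So the nonzero morphism \(g\) kills every proper subobject of \(P\). Its image is therefore a simple subobject of the injective object \(\nu P\).

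Conversely, let \(g\colon P\to I\) have simple image, with \(I\) injective. Choose \(\lambda\in\D\A(P,I)\) with \(\lambda(g)\neq0\). Let \(f\colon P\to X\) be nonzero. As \(\Ker g\) is a maximal subobject of \(P\), Lemma~\ref{lem:local} gives \(\Ker f\subseteq\Ker g\). Since \(I\) is injective, \(g=uf\) for some \(u\colon X\to I\), and then \(\lambda(uf)\neq0\). So the functionals \(u^*\lambda\) have no common nonzero zero in \(\A(P,X)\), and they exhaust \(\D\A(P,X)\). Thus \(\lambda\) is a generator and \eqref{eq:fg} applies.

\textit{Part 3.} Serre duality gives \(\T(-,\bbS P)|_{\A}\cong\D\A(P,-)\), naturally in \(P\). Under this isomorphism, precovers are generators and covers are minimal generators. The claims about existence and strength now follow from \eqref{eq:fg} and Lemma~\ref{lem:rep}. The isomorphisms \(\A(-,\nu P)\cong\T(-,\bbS P)|_{\A}\) are natural in \(P\), so they define covers \(\nu P\to\bbS P\) which are natural in \(P\).
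\end{proof}

Thus (H3) says exactly that \(\A\) has Nakayama functors. In particular, it does not depend on the embedding of \(\A\).

\subsection{Functorially finite abelian subcategories}

Conditions (a)--(f) are those of Theorem~\ref{intro:B}.

\begin{thm}\label{thm:ff}
Let \(\A\) be a distinguished abelian subcategory of \(\T\).
\begin{itemize}
\item[1.] Suppose that \(\A\) is a length category with enough injectives. An object \(X\) of \(\T\) has an \(\A\)-precover if and only if \(\T(S,X)=0\) for all but finitely many simple objects \(S\) of \(\A\).
\item[2.] If \(\A\) satisfies {\rm(a)}, then it is functorially finite.
\item[3.] If \(\A\) is proper and extension closed and \(K_0(\A)\) has finite rank, then {\rm(a), (c), (d), (e)} and {\rm(f)} are equivalent.
\end{itemize}
\end{thm}

\begin{proof}
\textit{Part 1.} The functor \(\T(-,X)|_{\A}\) is half exact because \(\A\) is distinguished. Apply Lemma~\ref{lem:half}.

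\textit{Part 2.} There are only finitely many simple objects, so part 1 and its dual apply to every \(X\).

\textit{Part 3.} We have (a)\(\Rightarrow\)(e) by part 2, and (e)\(\Rightarrow\)(c) by Proposition~\ref{prop:wak}. Assume (c). Let \(R\) be a direct sum of \(m\) pairwise non-isomorphic indecomposable projectives, and put \(\Lambda=\End(R)\). The exact functor \(\A(R,-)\colon\A\to\modu\Lambda\) is essentially surjective, since every \(\Lambda\)-module is the image of the cokernel of a morphism in \(\add R\). So \(K_0(\A)\) surjects onto \(K_0(\modu\Lambda)=\Z^m\), and \(m\) is bounded. For maximal \(m\), the object \(R\) is a projective generator, which gives (a). The cycle (a)\(\Rightarrow\)(f)\(\Rightarrow\)(d)\(\Rightarrow\)(a) is dual.
\end{proof}

\subsection{Hearts of finite level}

In this subsection, \(\A\) is the heart of a t-structure on \(\T\) and \(\A\subseteq\langle G\rangle_n\) with \(G\) in \(\A\). This hypothesis is self-dual. We fix \(W\) as in Lemma~\ref{lem:window}, so that both parts of Lemma~\ref{lem:uniform} apply to all \(Y\) in \(\A\) at once.

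\begin{thm}\label{thm:heartnak}
The category \(\A\) has Nakayama functors. Hence \(\nu\colon\Proj\A\to\Inj\A\) is an equivalence. If \(\T\) has a Serre functor, then {\rm(H3)} holds.
\end{thm}

\begin{proof}
Let \(I\) be injective in \(\A\). The functor \(h=\D\A(H^0(-),I)\) is a covariant homological functor \(\T\to\modu k\). Choose a pair \((A,a)\) as in part 1 of Lemma~\ref{lem:uniform}. Then \(a\) is an element of \(\D\A(H^0A,I)\). For \(Y\) in \(\A\), every element of \(\D\A(Y,I)=h(Y)\) is the image of \(a\) under a morphism \(H^0(f)\colon H^0A\to Y\). So the functor \(\D\A(-,I)\) on \(\A\) is finitely generated. By the dual of \eqref{eq:fg}, \(I\) lies in \(\Inj^\nu\A\).

Dually, every projective object lies in \(\Proj^\nu\A\). The remaining statements follow from Theorem~\ref{thm:nak}.
\end{proof}

A projective object \(P\) of \(\A\) may have \(\T(P,\Sigma^j\A)\neq0\) for \(j\geq2\). Projective resolutions in \(\A\) therefore do not compute morphisms in \(\T\). The next proof gets around this with part 2 of Lemma~\ref{lem:uniform}.

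\begin{prop}\label{prop:env}
If \(\A\) has enough projectives, then for each \(m\geq0\), every object \(X\) of \(\T^{\leq m}\) has an \(\A\)-preenvelope.
\end{prop}

\begin{proof}
We use induction on \(m\). For \(m=0\), the truncation morphism \(X\to H^0X\) is a preenvelope.

Let \(m\geq1\), and choose an epimorphism \(p\colon P\to H^mX\) with \(P\) projective. The functor \(h=\A(P,H^m(-))\) is homological and vanishes on \(\A\). Apply part 2 of Lemma~\ref{lem:uniform} to the pair \((X,p)\). We obtain a morphism \(u\colon A\to X\) with two properties:
\begin{itemize}
\item \(fu=0\) for every morphism \(f\) from \(X\) to an object of \(\A\).
\item \(p\) factors through \(H^m(u)\), so \(H^m(u)\) is an epimorphism.
\end{itemize}
Both persist if we replace \(A\) by \(\tau^{\leq m}A\), so we may assume \(A\in\T^{\leq m}\). Form a triangle \(A\to X\to C\to\Sigma A\). Then \(C\in\T^{\leq m}\), and \(H^mC=0\) by the second property. Thus \(C\in\T^{\leq m-1}\), and by induction there is a preenvelope \(C\to E\). By the first property, every morphism from \(X\) to an object of \(\A\) factors through \(C\). Hence \(X\to C\to E\) is a preenvelope.
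\end{proof}

\begin{thm}\label{thm:six}
Conditions {\rm(a)--(f)} are equivalent for \(\A\).
\end{thm}

\begin{proof}
Condition (a) clearly implies (b), (c) and (d). It implies (e) and (f) by Theorem~\ref{thm:ff}. Proposition~\ref{prop:wak} and its dual give (e)\(\Rightarrow\)(c) and (f)\(\Rightarrow\)(d).

(c)\(\Rightarrow\)(a): By Proposition~\ref{prop:env}, there is an \(\A\)-preenvelope \(W\to E\). Choose an epimorphism \(R\to E\) with \(R\) projective. Let \(Y\) in \(\A\) satisfy \(\A(R,Y)=0\). Then \(\A(E,Y)=0\), so \(\T(W,Y)=0\). It follows that \(\T(-,Y)\) vanishes on \(\smd((\add W)^{*n})\). This class contains \(Y\) by Lemma~\ref{lem:window}, so \(Y=0\).

For any \(X\) in \(\A\), the cokernel \(Y\) of the evaluation morphism \(R\otimes_k\A(R,X)\to X\) satisfies \(\A(R,Y)=0\), as \(R\) is projective. So this morphism is epic, and \(\A\simeq\modu\End(R)\).

(d)\(\Rightarrow\)(a): This is the dual argument.

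(b)\(\Rightarrow\)(a): Let \(\ell\) be the Loewy length of \(G\). In a triangle \(U\to X\to Z\to\Sigma U\), the object \(H^0X\) is an extension of a subobject of \(H^0Z\) by a quotient of \(H^0U\). As \(\A\subseteq\langle G\rangle_n\), each object of \(\A\) has Loewy length at most \(n\ell\), and its composition factors are among those of \(G\). The spaces \(\Ext^1_{\A}(S,S')\cong\T(S,\Sigma S')\) are finite dimensional. Now apply Proposition~\ref{prop:gab}.
\end{proof}

\section{Auslander--Reiten sequences and dualising varieties}

In this section, \(\A\) is a Hom-finite abelian category. We say that \(\A\) \emph{has Auslander--Reiten sequences} if one ends in each indecomposable non-projective object and one starts in each indecomposable non-injective object.

\subsection{The existence of Auslander--Reiten sequences}

The following local statement is proved by the classical argument. Versions of it appear in \cite{LN} and \cite{LL}.

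\begin{prop}\label{prop:tau}
Let \(M\) be an indecomposable non-projective object with a minimal projective presentation \(P_1\xrightarrow{p}P_0\to M\), where \(P_0\) and \(P_1\) lie in \(\Proj^\nu\A\). Put \(\tau M=\Ker\nu p\). Then there is an Auslander--Reiten sequence \(0\to\tau M\to E\to M\to0\).
\end{prop}

\begin{proof}
The presentation gives an exact sequence
\begin{equation}\label{eq:pres}
\A(-,\nu P_1)\to\A(-,\nu P_0)\to\D\A(M,-)\to0.
\end{equation}
Choose a nonzero \(\varphi\in\D\End(M)\) vanishing on the radical, and lift it to \(g\colon M\to\nu P_0\). For \(f\colon X\to M\), the morphism \(gf\) factors through \(\nu p\) if and only if \(f^*\varphi=0\). This holds if and only if \(f\) is not a split epimorphism.

Taking \(f\) to be \(P_0\to M\), we see that \(g\) lands in the image \(Z\) of \(\nu p\). Pull back \(0\to\tau M\to\nu P_1\to Z\to0\) along \(g\). The result is a sequence \(0\to\tau M\to E\to M\to0\) in which \(E\to M\) is right almost split. In particular, \(\tau M\neq0\).

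Let \(\End(p)\) be the endomorphism ring of \(p\) in the category of morphisms. By minimality of the presentation, the map \(\End(p)\to\End(M)\) reflects units, so \(\End(p)\) is local. By Theorem~\ref{thm:nak}, \(\End(\nu p)\cong\End(p)\). As \(\nu P_1\) and \(\nu P_0\) are injective, \(\End(\nu p)\to\End(\tau M)\) is surjective. Hence \(\End(\tau M)\) is local, and Proposition~\ref{prop:ar} applies.
\end{proof}

\subsection{The converses}

Recall from \cite{AR74} that \(\A\) is a \emph{dualising \(k\)-variety} if \(\D\) sends finitely presented contravariant functors on \(\A\) to finitely presented covariant functors, and conversely.

\begin{thm}\label{thm:dualising}
Conditions {\rm(i), (ii)} and {\rm(iii)} of Theorem~\ref{intro:D} are equivalent.
\end{thm}

\begin{proof}
All three conditions are self-dual, so in each implication we prove one of the two halves.

(ii)\(\Rightarrow\)(i): This is the argument of \cite{Nka}. For every object \(M\), a projective presentation gives a sequence \eqref{eq:pres}, so \(\D\A(M,-)\) is finitely presented. The dual of a finitely presented covariant functor is the kernel of a morphism between two functors of this form. It is finitely presented because \(\A\) has kernels.

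(i)\(\Rightarrow\)(ii): Every projective lies in \(\Proj^\nu\A\) by \eqref{eq:fg}. Let \(X\) be an object. Since \(\D\A(-,X)\) is finitely generated, \(\A(-,X)\) embeds in some \(\D\A(Y,-)\). The latter functor is finitely generated and sends monomorphisms to surjections. By Lemma~\ref{lem:rep}, it is a quotient of \(\A(-,C)\) with \(C\) injective. By Yoneda's lemma, the embedding lifts to an embedding \(\A(-,X)\to\A(-,C)\). So \(X\) embeds in \(C\).

(ii)\(\Rightarrow\)(iii): Minimal projective presentations exist because \(\A\) is Krull--Schmidt with enough projectives. Apply Proposition~\ref{prop:tau}.

(iii)\(\Rightarrow\)(ii): By Theorem~\ref{thm:nak}, it is enough to show that each indecomposable projective \(P\) has a simple quotient. We may assume that \(P\) has a nonzero proper subobject \(U\). Put \(M=P/U\). By Lemma~\ref{lem:local}, the sum of two proper subobjects of \(M\) is proper, so \(M\) is indecomposable. It is not projective, since \(U\) is not a summand of \(P\).

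Take an Auslander--Reiten sequence \(0\to N\to E\to M\to0\), and an exact sequence \(0\to N\to I\xrightarrow{\pi}Z\to0\) with \(I\) injective. The first is the pullback of the second along some \(g\colon M\to Z\). For a proper subobject \(V\) of \(M\), put
\[
L_V=\{t\in\A(M,I)\mid(g-\pi t)|_V=0\}.
\]
The inclusion of \(V\) factors through \(E\), so \(g|_V\) factors through \(\pi\). As \(I\) is injective, \(L_V\) is a nonempty affine subspace of the finite dimensional space \(\A(M,I)\). Moreover, \(L_{V+V'}=L_V\cap L_{V'}\). Hence an \(L_V\) of least dimension is contained in all the others.

For \(t\) in this subspace, \(g-\pi t\) kills every proper subobject of \(M\). It is nonzero because the Auslander--Reiten sequence does not split. Its image is therefore a simple quotient of \(M\), and hence of \(P\).
\end{proof}

\section{Applications and counterexamples}

\subsection{Bounded derived categories}

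\begin{cor}
Let \(\T\) be \(\Db(\modu\Lambda)\) for a finite dimensional algebra \(\Lambda\), or \(\Db(\coh X)\) for a proper scheme \(X\) over a perfect field. Let \(\A\) be the heart of any bounded t-structure on \(\T\). Then \(\Proj\A\simeq\Inj\A\), and conditions {\rm(a)--(f)} are equivalent. Moreover, an Auslander--Reiten sequence ends in each indecomposable non-projective object of \(\A\) which has a projective presentation.
\end{cor}

\begin{proof}
These categories are Hom-finite and Krull--Schmidt, and they have strong generators by \cite[Section~7]{Rou}. Apply Theorems~\ref{thm:heartnak} and~\ref{thm:six}. In a Krull--Schmidt category, an object with a projective presentation has a minimal one, so the last claim follows from Proposition~\ref{prop:tau}.
\end{proof}

\subsection{Counterexamples}\label{sec:counter}

The next three examples prove the three parts of Theorem~\ref{intro:E}.

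\begin{ex}
Take \(\A\) from Example~\ref{ex:wide}, and let \(\T_0\subseteq\Db(\modu kQ)\) consist of the complexes with cohomology in \(\A\). Then \(\A\) is a bounded heart in \(\T_0\), and Lemma~\ref{lem:cy} applies with \(g=1\) and \(d=3\). We obtain a \(3\)-Calabi--Yau category with classical generator \(\iota(R\oplus S)\) and a bounded heart equivalent to \(\A\). This heart has a nonzero projective object and no nonzero injective object.
\end{ex}

\begin{ex}
Consider the graded category with objects \(S_0,S_1,S_2,\dots\) whose morphisms have as a basis the identities and one morphism \(S_i\to S_0\) of degree \(2\) for each \(i\geq1\). Give it the zero differential, and let \(\T_0\) be its perfect derived category.

The subcategory \(\A=\add\{S_i\mid i\geq0\}\) is semisimple, and \(\T_0(\A,\Sigma^j\A)=0\) unless \(j\in\{0,2\}\). By Proposition~\ref{prop:bbd}, it is a bounded heart in \(\T_0\). Lemma~\ref{lem:cy}, with \(g=2\) and \(d=4\), makes it a bounded heart in a \(4\)-Calabi--Yau category \(\T\). By \eqref{eq:cy},
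\[
\T(S_i,\Sigma^2S_0)\neq0\qquad\text{and}\qquad\T(\Sigma^{-2}S_0,S_i)\neq0\qquad\text{for all }i\geq1.
\]
By part 1 of Theorem~\ref{thm:ff} and its dual, \(\Sigma^2S_0\) has no \(\A\)-precover and \(\Sigma^{-2}S_0\) has no \(\A\)-preenvelope. Yet every object of \(\A\) is projective and injective, and (H1)--(H3) all hold.
\end{ex}

\begin{ex}
Consider the quiver \(0\rightrightarrows1\rightrightarrows2\rightrightarrows\cdots\), with arrows \(x\) and \(y\) from \(n\) to \(n+1\). Impose the relations that an arrow \(y\) followed by any arrow is zero. Let \(P_n\), \(S_n\) and \(J_n\) be the projective, simple and injective representations at the vertex \(n\). Each \(J_n\) is finite dimensional and nonzero at the vertex \(0\). Write \(M_{\geq n}\) for the part of a representation \(M\) at the vertices \(\geq n\). Then \((P_n)_{\geq n+1}\cong P_{n+1}\oplus S_{n+1}\), so there are exact sequences
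\begin{equation}\label{eq:rad}
0\to P_{n+1}\oplus S_{n+1}\to P_n\to S_n\to0.
\end{equation}

Let \(\A\) consist of the pointwise finite dimensional representations \(M\) such that \(M_{\geq n}\in\add(P_n\oplus S_n)\) for some \(n\), and hence for all larger \(n\). We have \(\End(P_n)=k\) and \(\Hom(S_n,P_n)=0\). So for a morphism \(f\) in \(\A\) and large \(n\), the restriction \(f_{\geq n+1}\) is a scalar matrix between sums of copies of \((P_n)_{\geq n+1}\). Hence \(\A\) is closed under kernels and cokernels. Its objects are finitely generated, so \(\A\) is a Hom-finite abelian category with enough projectives.

It follows that \(\T=\Db(\A)\) is Hom-finite, and it is Krull--Schmidt by \cite{LC}. By \eqref{eq:rad}, the thick subcategory generated by \(P_0\oplus S_0\) contains all \(P_n\) and \(S_n\), and so all of \(\A\). Thus \(P_0\oplus S_0\) is a classical generator.

Let \(I\) be injective in \(\A\). If \(I\) contains \(r\) distinct simple objects \(S_n\), then it contains the direct sum of the corresponding \(J_n\). So \(r\) is at most the dimension of \(I\) at the vertex \(0\). But \(P_m\) contains \(S_n\) for all \(n>m\). Hence no \(P_m\) embeds in an injective object, and \(\A\) does not have enough injectives.

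It also follows that each injective object is finite dimensional, so it is a finite direct sum of objects \(J_n\). As \(J_n\cong\nu P_n\), the category \(\A\) has Nakayama functors.
\end{ex}

\begin{rem}\label{rem:open}
Suppose that \(\T\) has both a Serre functor and a classical generator \(G\), and let \(\A\) be a bounded heart. Then (a), (e) and (f) are still equivalent. Indeed, \(\T(G,\Sigma^jY)\cong\D\T(\Sigma^jY,\bbS G)\), and both \(G\) and \(\bbS G\) have bounded cohomology. So there is an \(N\) such that \(\T(G,\Sigma^j\A)=0\) for \(|j|>N\). Hence \(W=\bigoplus_{|j|\leq N}\Sigma^jG\) has a nonzero morphism to each nonzero object of \(\A\). Under (e), Proposition~\ref{prop:wak} gives a projective object mapping onto a preenvelope of \(W\), and it is a generator as in the proof of Theorem~\ref{thm:six}. The case (f) is dual, and the converses are in Theorem~\ref{thm:ff}. We have neither a proof nor a counterexample for (c)\(\Rightarrow\)(a) in this situation.
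\end{rem}

\end{document}
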